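\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{abstract}
We prove existence of weak solutions with large data for the equations of thermoelectricity in two and three space dimensions. The Joule, Seebeck, Peltier and Thomson effects are included, and all coefficients may be anisotropic, temperature-dependent and merely measurable in space. For uniformly elliptic and bounded conductivities, steady states exist for all applied voltages and currents if the figure of merit $zT$ is bounded and its upper limit at high temperature is less than $8$. The constant $8$ is sharp. We also find the sharp constant for growing heat conductivity. It is infinite for Wiedemann--Franz growth. Further results are the exact entropy balance for steady states with bounded conductivities and, if $zT$ decays like a power at high temperature, global existence for the time-dependent system.
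\end{abstract}

\title[Thermoelectric systems with large data]{Existence and a sharp figure-of-merit threshold for thermoelectric systems in heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about the coupled flow of heat and electric charge in a conductor made of several materials. The governing equations go back to Thomson and are the standard example of an Onsager system with cross effects. Without the cross effects they reduce to the thermistor problem, which has an extensive theory, see \cite{AC}. With them, the principal part is a full matrix and the usual maximum principles are lost. For heterogeneous bodies in more than one dimension, the existence results known to us need smallness conditions, and the three-dimensional stationary problem with discontinuous coefficients is recorded as open in \cite{Co11,Co13}. Our aim is to solve it for data of any size, and to find the optimal bound on the strength of the coupling under which this is possible.

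\subsection{Model equations}

The body is a bounded domain $\Omega\subset\R^d$, $d=2,3$, with outer normal $\nu$. The unknowns are the absolute temperature $\theta>0$ and the electric potential $\phi$. The electric current and the heat flux are
\begin{equation}\label{flux}
j=-\sigma(\nabla\phi+\alpha\nabla\theta),\qquad q=-\kappa\nabla\theta+\theta\alpha^{T}j .
\end{equation}
The electric conductivity $\sigma$, the heat conductivity $\kappa$ and the Seebeck coefficient $\alpha$ are matrices that depend on $(x,\theta)$. With the heat capacity $\varrho(x)$, the balances of charge and energy read
\begin{equation}\label{pde}
\dv j=0,\qquad \varrho\,\partial_t\theta+\dv q=-j\cdot\nabla\phi .
\end{equation}
The second equation is formally the same as $\varrho\,\partial_t\theta+\dv(q+\phi j)=0$. We use the mixed boundary conditions
\begin{equation}\label{bc}
\left\{\begin{array}{llll}
\theta=\theta_D&\text{on }\Gamma_\theta,\qquad& q\cdot\nu=h(\theta-\theta_D)&\text{on }\partial\Omega\setminus\Gamma_\theta,\\
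\phi=\phi_D&\text{on }\Gamma_\phi,& j\cdot\nu=g&\text{on }\partial\Omega\setminus\Gamma_\phi .
\end{array}\right.
\end{equation}
The coupling is measured by the dimensionless \emph{figure of merit} and its upper limit at high temperature,
\begin{equation}\label{Z}
Z(x,\theta)=\theta\,|\sigma^{1/2}\alpha\kappa^{-1/2}|^2,\qquad
Z_\infty=\lim_{M\to\infty}\operatorname*{ess\,sup}_{x\in\Omega}\,\sup_{\theta\ge M}Z(x,\theta),
\end{equation}
where $|\cdot|$ is the operator norm. For scalar coefficients, $Z=\sigma\alpha^2\theta/\kappa$ is the number called $zT$ in materials science.

Suppose that $Z$ is bounded, that $\sigma$ is comparable to $1$ and that $\kappa$ is comparable to $(1+\theta)^b$ with $0\le b\le1$. The main result, Theorem \ref{thm:main}, gives a steady state for all boundary data if
\begin{equation}\label{thr}
Z_\infty<Z_*(b):=\frac{8(1+b)}{(1-b)^2},\qquad\text{so that }Z_*(0)=8\text{ and }Z_*(1)=\infty .
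\end{equation}
The threshold does not depend on the geometry or on the contrast between the materials, and $Z$ may be arbitrarily large on any bounded range of temperatures. By Theorem \ref{thm:sharp}, the statement is false for $Z_\infty=Z_*(b)$, for every $b<1$.

\subsection{Applications and previous results}

System \eqref{flux}--\eqref{bc} appears in the following situations.
\begin{itemize}
\item In a single isotropic material, $\alpha(\theta)\nabla\theta$ is a gradient and can be absorbed into the potential. This gives the thermistor problem with Thomson effect, studied by Cimatti \cite{Ci91,Ci09} in the stationary case and by Xu \cite{Xu} in the time-dependent case. The reduction is not available if $\alpha$ jumps or is anisotropic. For a one-dimensional model of a generator see \cite{CRS}.
\item Thermocouples, Peltier coolers and segmented generators work because $\alpha$ jumps across material interfaces. The closest earlier results for spatially varying coefficients are due to Consiglieri. In \cite{Co11}, steady states are found for small data and Lipschitz $\alpha$, with continuous $\sigma$ if $d\ge3$. In \cite{Co13}, the coefficients are measurable, the data are small and $d=2$. Both papers work in $W^{1,p}$ with $p>d$ and with other boundary laws than \eqref{bc}. We use a larger class of solutions, in which the energy flux is integrable, and need no smallness of the data. To our knowledge, measured values of $zT$ do not exceed about $3$, well below \eqref{thr}.
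\item If the heat conductivity is the sum of a lattice part and an electronic part proportional to $\theta\sigma$ (the Wiedemann--Franz law), then $b=1$. In this case Theorem \ref{thm:main} applies to every bounded Seebeck coefficient, for instance to piecewise constant ones. It covers anisotropic composites, which are usually studied after linearization at an equilibrium, cf.\ \cite{Gr}.
\item For transient operation, weak solutions are constructed in \cite{Co17} when $\alpha$ and the Peltier coefficient $\theta\alpha$ are bounded and satisfy smallness conditions, and when $\phi$ is replaced by a truncation in the energy flux. Theorem \ref{thm:time} treats Newton's cooling law without smallness and without truncation.
\end{itemize}

\subsection{Functional analytic setting}

The entropy production controls $\nabla\log\theta$ and $j/\sqrt\theta$ in $L^2$. This is not enough to bound the electric power fed into the body, nor, if $d=3$ and $b=0$, to make the heat flux integrable. We therefore use the concave powers $\theta^\delta$, $0<\delta<1$, as additional entropies. Their production is positive definite if $\delta^2Z<4(1-\delta)$. Equivalently,
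\[
1-\delta>\frac{\sqrt{1+Z}-1}{\sqrt{1+Z}+1},
\]
and the right-hand side is the classical maximal reduced efficiency of a thermoelectric element, cf.\ \cite{STKS}. Both the bound on the power and the integrability of the energy flux hold as soon as $\delta>(1-b)/2$. This gives \eqref{thr}.

Several tools are taken from other problems. Concave functions of the unknown are standard for equations with $L^1$-data \cite{BG}. To handle non-constant boundary temperatures, we use the ballistic energy as Chaudhuri and Feireisl \cite{CF} do for fluids. The approximate problems are made elliptic by a variant of the entropy variables, cf.\ \cite{Ju}. They are solved by truncating the coefficients, applying Schaefer's theorem and removing a truncation by a maximum principle, a scheme used for bulk-interface heat transfer in \cite{Di}. The proof of the entropy balance gains one dimension by estimating on well-chosen spheres, as in \cite{BS}. In the time-dependent case, we pass to the limit in the entropy inequality and the total energy balance, following \cite{FN}, and then recover the local heat equation.

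\subsection*{Outline.}
Section \ref{sec:ass} fixes the assumptions and the notion of solution. Existence of steady states is proved in Section \ref{sec:ex}, and sharpness of the threshold in Section \ref{sec:sharp}. Section \ref{sec:ent} treats the entropy balance and regularity. Section \ref{sec:time} contains the time-dependent result and remarks on what is not covered.

\section{Basic assumptions and functional analytic framework}\label{sec:ass}

\subsection{Assumptions on geometry and coefficients}

The following two assumptions are in force throughout.

\begin{assumption}\label{A1}
The set $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded connected Lipschitz domain. The sets $\Gamma_\theta,\Gamma_\phi\subset\partial\Omega$ are closed, and $\Gamma_\phi$ has positive surface measure. The data satisfy $\theta_D,\phi_D\in W^{1,\infty}(\Omega)$, $\inf\theta_D>0$, $g,h\in L^\infty(\partial\Omega)$, $h\ge0$, $\varrho\in L^\infty(\Omega)$ and $\operatorname{ess\,inf}\varrho>0$.
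\end{assumption}

\begin{assumption}\label{A2}
The functions $\sigma,\kappa,\alpha\colon\Omega\times(0,\infty)\to\R^{d\times d}$ are measurable in $x$ and continuous in $\theta$, and $\sigma,\kappa$ are symmetric. There are $b\in[0,1]$ and $\Lambda\ge1$ such that for a.e.\ $x$ and all $\theta>0$,
\[
\Lambda^{-1}I\le\sigma\le\Lambda I,\qquad \Lambda^{-1}(1+\theta)^bI\le\kappa\le\Lambda(1+\theta)^bI,\qquad Z\le\Lambda .
\]
\end{assumption}

We say that the body has \emph{thermal contact} if $\Gamma_\theta$ has positive surface measure or $\ib h>0$. In this case there is the Poincar\'e inequality
\begin{equation}\label{poinc}
\|f\|_{H^1}\le C\Big(\|\nabla f\|_{L^2}+\int_{\Gamma_\theta}|f|+\ib h|f|\Big).
\end{equation}
The space $H^1_\Gamma$ consists of the functions in $H^1(\Omega)$ whose trace vanishes a.e.\ on $\Gamma$. We write $\tphi=\phi-\phi_D$ and omit trace operators and the volume and surface measures. The letters $c,C$ denote positive constants that may change from line to line.

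\subsection{Entropy production and fractional entropies}

The entropy flux $s$, the entropy production $e$ and a comparison function $F\ge0$ are
\begin{equation}\label{e}
s=\frac q\theta,\qquad e=-s\cdot\frac{\nabla\theta}{\theta}-\frac{j\cdot\nabla\phi}{\theta},\qquad
F^2=(1+\theta)^b\frac{|\nabla\theta|^2}{\theta^2}+\frac{|\nabla\phi|^2}{\theta}.
\end{equation}
The next lemma is purely algebraic.

\begin{lemma}\label{lem:alg}
Let $X=\kappa^{1/2}\nabla\theta/\theta$ and $Y=\sigma^{-1/2}j/\sqrt\theta$. Then $e=|X|^2+|Y|^2$ and, with constants that depend only on $\Lambda$,
\begin{equation}\label{pt}
cF^2\le e\le CF^2,\quad |j|\le C\sqrt\theta F,\quad |\alpha\nabla\theta|\le C\sqrt{Z\theta}\,F,\quad |s|\le C(1+\theta)^{b/2}F .
\end{equation}
Moreover, for $0<\delta<1$,
\begin{equation}\label{frac}
q\cdot\nabla\theta^{\delta-1}-\theta^{\delta-1}j\cdot\nabla\phi\ \ge\ \theta^\delta\big((1-\delta)|X|^2-\delta\sqrt Z\,|X||Y|+|Y|^2\big).
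\end{equation}
The quadratic form in brackets is positive definite if $\delta^2Z<4(1-\delta)$.
\end{lemma}

\begin{proof}
Put $S=\sqrt\theta\,\sigma^{1/2}\alpha\kappa^{-1/2}$, so that $|S|^2=Z$. By \eqref{flux},
\[
\alpha\nabla\theta=\sqrt\theta\,\sigma^{-1/2}SX,\qquad \nabla\phi=-\sqrt\theta\,\sigma^{-1/2}(Y+SX),\qquad s=\kappa^{1/2}(S^TY-X).
\]
Hence $-s\cdot\nabla\theta/\theta=|X|^2-Y\cdot SX$ and $-j\cdot\nabla\phi/\theta=|Y|^2+Y\cdot SX$. This gives the formula for $e$ and \eqref{pt}. It also shows that the left-hand side of \eqref{frac} equals $\theta^\delta((1-\delta)|X|^2+\delta\,Y\cdot SX+|Y|^2)$.
\end{proof}

For $(1-b)/2\le\delta<1$ we set
\[
v=(1+\theta)^{(b+\delta)/2},\qquad G=(1+\theta)^{\delta/2}F,\qquad r=\frac{1-\delta}{b+\delta}.
\]
Then $r\le1$, with equality only for $\delta=(1-b)/2$. Since $b\le1$, \eqref{pt} gives
\begin{equation}\label{vG}
|\nabla v|\le CG,\qquad |\nabla\phi|+|j|+|s|\le Cv^{r}G,\qquad |\kappa\nabla\theta|+|q|\le Cv^{1+2r}G .
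\end{equation}

\subsection{Weak solutions}

\begin{definition}\label{def}
A \emph{steady state} is a pair $\theta,\phi\in W^{1,1}(\Omega)$ with $\theta>0$ a.e., $\theta=\theta_D$ on $\Gamma_\theta$, $\phi=\phi_D$ on $\Gamma_\phi$ and $(1+\theta)^{(1-b)/4}F\in L^2(\Omega)$, such that
\begin{align}
\io j\cdot\nabla\zeta&=\ib g\zeta,\label{C}\\
\io(q+\tphi j)\cdot\nabla\psi&=\io\psi\, j\cdot\nabla\phi_D+\ib\big(h(\theta-\theta_D)+g\tphi\big)\psi\label{E}
\end{align}
for all Lipschitz functions $\zeta$ and $\psi$ that vanish on $\Gamma_\phi$ and $\Gamma_\theta$, respectively. It is \emph{admissible} if $\dv s\ge e$ in the sense of distributions on $\Omega$.
\end{definition}

All integrals are finite. Indeed, \eqref{vG} with $r=1$ gives $v\in H^1\subset L^6$, so that $j\in L^{3/2}$, $\phi\in W^{1,3/2}\subset L^3$ and $q\in L^1$. Also $\log\theta\in H^1$. Taking $\zeta=\phi_D\psi$ in \eqref{C} shows that $q+\phi j$ is divergence-free in $\Omega$. For regular functions, \eqref{C} and \eqref{E} are the stationary form of \eqref{pde} and \eqref{bc}.

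Weak limits will be identified with the following observation.

\begin{lemma}\label{lem:weak}
On a finite measure space, let $A_n\to A$ in measure and $f_n\rightharpoonup f$ in $L^1$. If $A_nf_n$ is bounded in $L^p$ with $1<p<\infty$, then $A_nf_n\rightharpoonup Af$ in $L^p$.
\end{lemma}

\begin{proof}
By Egorov's theorem, every subsequence has a further subsequence along which $A_n\to A$ uniformly, with $A$ bounded, outside a set of arbitrarily small measure. So every weak limit point of $A_nf_n$ equals $Af$.
\end{proof}

\section{Existence of steady states for large data}\label{sec:ex}

\begin{thm}\label{thm:main}
Suppose that the body has thermal contact and that $Z_\infty<Z_*(b)$. Then there is an admissible steady state.
\end{thm}

We proceed in four steps:
\begin{enumerate}
\item cut-off of the cross effects,
\item Schaefer argument and maximum principles,
\item a priori estimates,
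\item passage to the limit and proof of the theorem.
\end{enumerate}
Steps (1)--(3) include an implicit time step of length $1/\mu$, for use in Section \ref{sec:time}. The stationary case is $\mu=0$.

\subsection*{(1) Cut-off of the cross effects}

Let $n\ge3$ be so large that $\theta_D\ge1/n$ and $|\phi_D|\le n$. Choose continuous $\chi_n,\beta_n\colon\R\to[0,1]$ such that $\chi_n=1$ on $[2/n,n/2]$, $\chi_n=0$ outside $(1/n,n)$, $\beta_n=1$ on $[-n/2,n/2]$ and $\beta_n=0$ outside $(-n,n)$. Put
\[
\alpha_n=\chi_n(\theta)\beta_n(\phi)\,\alpha(x,\theta),\qquad g_n=\beta_n(\phi)\,g .
\]
For $\theta<1/n$, replace $\sigma$ and $\kappa$ by their values at $1/n$. In Steps (1)--(3), the fluxes are given by \eqref{flux} with these coefficients. Both $\alpha_n$ and $\theta\alpha_n$ are bounded. The cut-off does not increase $Z$, so Lemma \ref{lem:alg} holds for $\theta\ge1/n$ with constants independent of $n$.

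Given $\mu\ge0$ and $\theta_*\in L^2(\Omega)$ with $\theta_*\ge1/n$, let
\[
K(\theta)=\int_0^\theta(1+\max\{t,0\})^b\,dt,\qquad R=\mu\varrho\,(\theta-\theta_*)+\frac1n\big(K(\theta)-K(\theta_D)\big).
\]
The approximate problem consists of the Dirichlet conditions and
\begin{align}
\io j\cdot\nabla\zeta&=\ib g_n\zeta&&\text{for }\zeta\in H^1_{\Gamma_\phi},\label{Cn}\\
\io\big(R\psi-q\cdot\nabla\psi+\psi\,j\cdot\nabla\phi\big)&=-\ib h(\theta-\theta_D)\psi&&\text{for }\psi\in H^1_{\Gamma_\theta}\cap L^\infty .\label{Hn}
\end{align}

\subsection*{(2) Schaefer argument and maximum principles}

\begin{lemma}\label{lem:approx}
The approximate problem has a solution with $\theta,K(\theta),\phi\in H^1(\Omega)$, $\theta\ge1/n$ and $|\phi|\le n$. For all $\psi\in H^1_{\Gamma_\theta}$ it satisfies
\begin{equation}\label{En}
\io(q+\tphi j)\cdot\nabla\psi=\io(R+j\cdot\nabla\phi_D)\psi+\ib\big(h(\theta-\theta_D)+g_n\tphi\big)\psi .
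\end{equation}
\end{lemma}

\begin{proof}
\emph{Change of variables.} Let $\tau\in C^1(\R)$ be bounded, with $0\le\tau'\le1$ and $\tau(t)=t$ for $|t|\le2n$. Let $k\in C^1(\R)$ be positive and non-increasing, with $k'$ compactly supported and $k(\theta)=1/\theta$ on $[1/n,n]$. For a small $\varepsilon>0$ put
\[
\eta(\theta)=\varepsilon K(\theta)-k(\theta),\qquad \xi(\theta,\tphi)=k(\theta)\tau(\tphi)+\tphi-\tau(\tphi).
\]
The map $(K(\theta),\tphi)\mapsto(\eta,\xi)$ has a bounded triangular Jacobian whose diagonal is bounded below by a positive constant. So it is a bi-Lipschitz $C^1$-diffeomorphism of $\R^2$. Also, $\xi=0$ if and only if $\tphi=0$. We may therefore use
\[
w=\big(\eta(\theta)-\eta(\theta_D),\ \xi(\theta,\tphi)\big)\in \mathcal V:=H^1_{\Gamma_\theta}\times H^1_{\Gamma_\phi}
\]
as the unknown. With $Q=q+\tau(\tphi)j$, define $\cA\colon \mathcal V\to \mathcal V'$ by
\begin{align*}
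\langle\cA w,(\psi,\zeta)\rangle={}&\io\big(-Q\cdot\nabla\psi-j\cdot\nabla\zeta+(R+j\cdot\nabla\phi_D)\psi\big)\\
&+\ib\big(h(\theta-\theta_D)\psi+g_n\tau(\tphi)\psi+g_n\zeta\big).
\end{align*}

\emph{Ellipticity.} Let $A,B\in\R^d$ stand for $\nabla\theta,\nabla\tphi$. The parts of the fluxes that are linear in $(A,B)$ are
\[
j^0=-\sigma(B+\alpha_nA),\qquad q^0=-\kappa A+\theta\alpha_n^Tj^0,\qquad Q^0=q^0+\tau j^0 .
\]
The differences $j-j^0$ and $Q-Q^0$ are bounded. The principal quadratic form of $\cA$ is
\begin{equation}\label{form}
-Q^0\cdot\eta'A-j^0\cdot(k'\tau A+\xi_{\tphi}B)=\big(k'q^0\cdot A-\xi_{\tphi}\,j^0\cdot B\big)-\varepsilon\,Q^0\cdot K'A .
\end{equation}
Where $\alpha_n\ne0$, we have $1/n<\theta<n$, $k'=-\theta^{-2}$ and $\xi_{\tphi}=1/\theta$. There the bracket is the entropy production that belongs to the gradients $(A,B)$, so it is at least $c_n(|A|^2+|B|^2)$. Where $\alpha_n=0$, it equals $-k'A\cdot\kappa A+\xi_{\tphi}B\cdot\sigma B\ge c_n|B|^2$. In both cases it is at least $c_n(|B|^2+|j^0|^2)$, after decreasing $c_n$. Moreover,
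\[
-Q^0\cdot K'A\ge\Lambda^{-1}|K'A|^2-C_n|j^0||K'A| .
\]
The constants $c_n,C_n$ do not depend on $\varepsilon$. For small $\varepsilon$, the form \eqref{form} is thus bounded below by
\begin{equation}\label{ell}
\frac{c_n}2\big(|B|^2+|j^0|^2\big)+\frac{\varepsilon}{2\Lambda}|K'A|^2 .
\end{equation}
Since $\kappa/K'$ is bounded, the principal part of $\cA$ is $-\dv(\mathbb A(x,w)\nabla w)$ with a bounded and uniformly positive definite Carath\'eodory tensor $\mathbb A$.

\emph{Coercivity.} The expression $\langle\cA w,w\rangle$ contains the integral of \eqref{form}. The terms $\mu\varrho(\theta-\theta_D)w_1$ and $h(\theta-\theta_D)w_1$ are non-negative, and
\[
\frac1n\big(K(\theta)-K(\theta_D)\big)w_1\ge\frac\varepsilon n\big(K(\theta)-K(\theta_D)\big)^2 .
\]
The only other term of quadratic growth is $\varepsilon K(\theta)\,j^0\cdot\nabla\phi_D$. Its modulus is at most $\frac{c_n}4|j^0|^2+C_n\varepsilon^2K(\theta)^2$, so it is absorbed for small $\varepsilon$, which we now fix. The integrals of all remaining terms are bounded by $C(1+\|w\|_{\mathcal V})$. Hence
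\begin{equation}\label{coer}
\langle\cA w,w\rangle\ge c\|w\|_{\mathcal V}^2-C,
\end{equation}
with constants that may depend on $n$, $\mu$ and $\theta_*$.

\emph{Fixed point.} Let $\mathfrak a_w(z,y)=\io(\mathbb A(x,w)\nabla z:\nabla y+z\cdot y)$ and $\ell_w=\cA w-\mathfrak a_w(w,\cdot)$. By the Lax--Milgram lemma, $\mathfrak a_w(\cT w,\cdot)=-\ell_w$ defines a map $\cT\colon \mathcal V\to \mathcal V$.

Let $w_m\rightharpoonup w$ in $\mathcal V$. Then the coefficients converge boundedly in measure. In $\ell_{w_m}(y)$, the factors of $\nabla y$ converge strongly in $L^2$. The factors of $y$ converge weakly in $L^2(\Omega)$ or $L^2(\partial\Omega)$, and these spaces map compactly into $\mathcal V'$. So $\ell_{w_m}\to\ell_w$ in $\mathcal V'$, and $\cT w_m\to\cT w$ in $\mathcal V$. Thus $\cT$ is continuous and compact.

If $w=\lambda\cT w$ with $0<\lambda\le1$, then $(1-\lambda)\mathfrak a_w(w,w)+\lambda\langle\cA w,w\rangle=0$. By \eqref{coer}, the set of such $w$ is bounded. Schaefer's theorem \cite[Theorem 11.3]{GT} gives a fixed point, that is, a solution of $\cA w=0$.

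\emph{Maximum principles.} This solution satisfies \eqref{Cn}. Where $|\phi|>n$, both $\alpha_n$ and $g_n$ vanish. Testing with $(\pm\phi-n)_+$ therefore gives $|\phi|\le n$. So $\tau(\tphi)=\tphi$, and \eqref{En} holds. Combining it with \eqref{Cn} for $\zeta=\tphi\psi$ yields \eqref{Hn}.

Finally, take $\psi=-\min\{(1/n-\theta)_+,1\}$ in \eqref{Hn}. On $\{\theta<1/n\}$ we have $\alpha_n=0$, so $-q\cdot\nabla\psi$ and $\psi\,j\cdot\nabla\phi$ are non-negative, and $R\psi>0$. Also $h(\theta-\theta_D)\psi\ge0$. Hence $\theta\ge1/n$.
\end{proof}

\subsection*{(3) A priori estimates}

The function $4(1-\delta)/\delta^2$ is decreasing on $(0,1)$ and tends to $Z_*(b)$ as $\delta\downarrow(1-b)/2$. So if \eqref{thr} holds, we can fix $\delta$ with
\begin{equation}\label{delta}
\frac{1-b}2<\delta<1,\qquad \delta^2Z_\infty<4(1-\delta).
\end{equation}
By Lemma \ref{lem:alg}, there is $M\ge\max\{1,\sup\theta_D\}$, independent of $n$, such that the left-hand side of \eqref{frac} is at least $cG^2$ for $\theta\ge M$. With a small constant $a>0$, define
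\begin{gather*}
\psi_1(x,t)=1-\frac{\theta_D(x)}t,\qquad \psi_2(t)=\Big(1-\Big(\frac Mt\Big)^{1-\delta}\Big)_+,\\
\cE(\theta)=\io\varrho\int_{\theta_D}^{\theta}(\psi_1+a\psi_2)\,dt,\qquad
\cD=\io G^2+\ib h\Big(\theta+\frac1\theta\Big).
\end{gather*}
The functional $\cE$ is convex and non-negative, and $1+\cE(\theta)$ is comparable to $1+\|\theta\|_{L^1}+\|\log\theta\|_{L^1}$.

\begin{lemma}\label{lem:est}
Assume \eqref{delta}. There are $a,c,C>0$, independent of $n$, $\mu$ and $\theta_*$, such that the solutions in Lemma \ref{lem:approx} satisfy
\begin{equation}\label{est1}
\mu\big(\cE(\theta)-\cE(\theta_*)\big)+c\,\cD\le C\io(1+\theta)^{1-\delta}.
\end{equation}
If the body has thermal contact, then
\begin{equation}\label{est2}
\mu\big(\cE(\theta)-\cE(\theta_*)\big)+c\,\cD\le C,\qquad \|v\|_{H^1}+\|\log\theta\|_{H^1}+\cE(\theta)\le C(1+\cD)^4 .
\end{equation}
\end{lemma}

\begin{proof}
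Let $W=\io j\cdot\nabla\phi$. By \eqref{Cn}, $W=\io j\cdot\nabla\phi_D+\ib g_n\tphi$. The trace and Poincar\'e inequalities in $W^{1,1}$ and \eqref{vG} give
\begin{equation}\label{W}
|W|+\io|s\cdot\nabla\theta_D|\le C\Big(1+\io v^rG\Big).
\end{equation}
The functions $\psi_1=\psi_1(\cdot,\theta)$ and $\psi_2=\psi_2(\theta)$ lie in $H^1_{\Gamma_\theta}\cap L^\infty$. By \eqref{e},
\[
\io(-q\cdot\nabla\psi_1+\psi_1\,j\cdot\nabla\phi)=\io\theta_D\,e+\io s\cdot\nabla\theta_D+W .
\]
By \eqref{frac}, the choice of $M$, and the bound $|j\cdot\nabla\phi|\le CMe$ on $\{\theta\le M\}$,
\begin{align*}
\io(-q\cdot\nabla\psi_2+\psi_2\,j\cdot\nabla\phi)&\ge c\int_{\{\theta>M\}}G^2+\int_{\{\theta>M\}}j\cdot\nabla\phi\\
&\ge c\int_{\{\theta>M\}}G^2+W-CM\io e .
\end{align*}
Choose $a$ with $aCM\le\frac12\inf\theta_D$ and test \eqref{Hn} with $\psi=\psi_1+a\psi_2$. On $\{\theta\le M\}$ we have $e\ge cG^2$. Since $\psi$ has the sign of $\theta-\theta_D$ and $\cE$ is convex,
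\[
\io R\psi\ge\mu\big(\cE(\theta)-\cE(\theta_*)\big),\qquad (\theta-\theta_D)\psi\ge\frac{(\theta-\theta_D)^2}\theta\ge c\Big(\theta+\frac1\theta\Big)-C .
\]
Together with \eqref{W}, this bounds the left-hand side of \eqref{est1} by $C(1+\io v^rG)$. As $v^{2r}=(1+\theta)^{1-\delta}$, Young's inequality gives \eqref{est1}.

Now assume thermal contact. Since $b+\delta<2$, Jensen's inequality gives $\ib hv\le C(1+\cD)^{(b+\delta)/2}$. By \eqref{poinc} and \eqref{vG},
\[
\|v\|_{H^1}^2\le C(1+\cD)^{\max\{1,b+\delta\}},\qquad\text{so}\qquad \io v^{2r}\le C(1+\cD)^{\max\{r,1-\delta\}} .
\]
The last exponent is less than $1$ by \eqref{delta}. So the right-hand side of \eqref{est1} can be absorbed, which is the first claim in \eqref{est2}. The second follows from the bound on $v$, from \eqref{poinc} applied to $\log\theta$, and from $\theta\le v^4$.
\end{proof}

\subsection*{(4) Passage to the limit and proof of Theorem \ref{thm:main}}

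Take $\mu=0$ and let $(\theta_n,\phi_n)$ be given by Lemma \ref{lem:approx}. By \eqref{est2}, $G_n$ is bounded in $L^2$, and $v_n$ and $\log\theta_n$ are bounded in $H^1\subset L^6$. Since $r<1$, \eqref{vG} shows that there are $p_1>1$ and $p_2>3/2$ such that
\[
\|\theta_n\|_{W^{1,p_1}}+\|q_n\|_{L^{p_1}}+\|\phi_n\|_{W^{1,p_2}}+\|j_n\|_{L^{p_2}}+\|s_n\|_{L^{p_2}}\le C .
\]
Along a subsequence, $\theta_n\rightharpoonup\theta$ in $W^{1,p_1}$ and $\phi_n\rightharpoonup\phi$ in $W^{1,p_2}$. By compact embeddings, we may assume that both converge a.e., that their traces converge in $L^1(\partial\Omega)$, and that $\phi_n\to\phi$ in $L^3(\Omega)$. The bound on $\log\theta_n$ gives $\theta>0$ a.e. Hence the coefficients converge a.e.\ to $\sigma(\cdot,\theta)$, $\kappa(\cdot,\theta)$ and $\alpha(\cdot,\theta)$.

The fields $j_n,q_n,s_n$ and $X_n,Y_n$ are linear in $(\nabla\theta_n,\nabla\phi_n)$. By Lemma \ref{lem:weak}, they converge weakly to the corresponding fields of $(\theta,\phi)$. The same holds in $L^2$ for $(1+\theta_n)^{\delta/2}(X_n,Y_n)$, so $G\in L^2$. Moreover, $\tphi_nj_n\rightharpoonup\tphi j$ in $L^1$, and $R_n\to0$ in $L^1$ because $K(\theta_n)\le v_n^4$. So \eqref{Cn} and \eqref{En} turn into \eqref{C} and \eqref{E}.

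For $0\le\zeta\in C_c^\infty(\Omega)$, take $\psi=\zeta/\theta_n$ in \eqref{Hn}. This gives
\[
\io\zeta e_n=-\io s_n\cdot\nabla\zeta+\io\frac{R_n\zeta}{\theta_n}\le-\io s_n\cdot\nabla\zeta+\frac1n\io(1+\theta_n)^b\zeta .
\]
Since $e_n=|X_n|^2+|Y_n|^2$, weak lower semicontinuity yields $\dv s\ge e$. \qed

\section{Sharpness of the threshold}\label{sec:sharp}

The counterexample is one leg of a symmetric thermocouple, with the voltage directed so as to heat the junction. Let $0\le b<1$, $p=(1+b)/2$ and $\hat\theta=\max\{\theta,1/2\}$, and take the scalar coefficients
\begin{equation}\label{ex1}
\sigma=1,\qquad\kappa=\hat\theta^{\,b},\qquad\alpha=\frac{2\sqrt p}{1-p}\,\hat\theta^{\,p-1}.
\end{equation}
Assumption \ref{A2} holds, and $Z=4p(1-p)^{-2}\,\theta/\hat\theta$. Thus $\sup Z=Z_\infty=Z_*(b)$. Let $\Omega=(0,1)^d$ with points $x=(y,x')$, and
\begin{equation}\label{ex2}
\begin{gathered}
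\Gamma_\theta=\{y=0\},\qquad\Gamma_\phi=\{y=0\}\cup\{y=1\},\\
\theta_D=1,\qquad\phi_D=-V(1-y),\qquad g=h=0 .
\end{gathered}
\end{equation}

\begin{thm}\label{thm:sharp}
If $V>2/(\sqrt p\,(1-p))$, then the problem with \eqref{ex1} and \eqref{ex2} has no steady state, admissible or not. For $b=0$, this applies to $Z_\infty=8$ and all $V>4\sqrt2$.
\end{thm}

\begin{proof}
Suppose that $(\theta,\phi)$ is a steady state. We do not assume that it is bounded or that it depends only on $y$. Put
\[
w=\hat\theta^{\,p}/\sqrt p,\qquad P=\phi+\theta\alpha+2w,\qquad U=P-w .
\]
The derivative of $\theta\alpha+2w$ with respect to $\theta$ is $\alpha$. Hence $j=-\nabla P$, and the energy flux is
\begin{equation}\label{Q}
Q:=q+\phi j=-\kappa\nabla\theta-(P-2w)\nabla P .
\end{equation}
Since $j,\nabla\phi\in L^{3/2}$ and $|\nabla w|\le C|\alpha\nabla\theta|$, we have $P,w,U\in W^{1,3/2}$. On $\{y=0\}$, they take constant values $w_0=1/\sqrt p$,
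\[
P_0=\frac2{\sqrt p\,(1-p)}-V<0,\qquad U_0=P_0-w_0<0 .
\]
On $\{y=1\}$ we have $\phi=0$, and so $P\ge U\ge0$ there.

If $\psi$ is Lipschitz and vanishes on $\{y=0\}$, then $\phi_D\psi$ vanishes on $\Gamma_\phi$. So \eqref{C} and \eqref{E} give $\io Q\cdot\nabla\psi=0$. Let a bar denote the mean over $x'$. Taking $\psi=\psi(y)$, we find for the $y$-component of $Q$ that
\begin{equation}\label{zero}
\overline{Q_1}(y)=0\quad\text{for a.e. }y\in(0,1).
\end{equation}

By even reflection in the lateral faces, the weak equations extend to the slab $(0,1)\times(\R/2\mathbb Z)^{d-1}$. We will use the following fact twice.
\begin{itemize}
\item[$(*)$] A non-negative subharmonic $W^{1,1}$-function on the slab with zero traces on $\{y=0\}$ and $\{y=1\}$ vanishes.
\end{itemize}
Indeed, its mean over $x'$ is convex, continuous on $[0,1]$ and zero at both ends.

The function $P$ is harmonic. By odd reflection of $P-P_0$, it is smooth for $0\le y<1$. Applying $(*)$ to $(P_0-P)_+$ gives $P\ge P_0$. The mean $\overline P$ is affine, with slope $\overline P(1)-P_0>0$.

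Next let $\Theta=\int_1^\theta\kappa$. It belongs to $W^{1,1}$ by \eqref{vG} and vanishes on $\{y=0\}$. By \eqref{Q}, $\Delta\Theta=(2\nabla w-\nabla P)\cdot\nabla P$, and $|\nabla w|\le C|\nabla\Theta|$. So the odd extension of $\Theta$ satisfies $|\Delta\Theta|\le C(1+|\nabla\Theta|)$ locally in $\{|y|<1\}$. Bootstrapping with the interior estimates for the Laplacian gives $\Theta\in W^{2,m}_{\mathrm{loc}}$ for all $m<\infty$. Thus $\theta$ is $C^1$ for $0\le y<1$, and it is smooth at interior points where $\theta>1/2$.

Where $\theta>1/2$, we have $\kappa\nabla\theta=w\nabla w$. There \eqref{Q} and $\dv Q=0$ become
\begin{equation}\label{U}
Q=w\nabla U-U\nabla P,\qquad w\,\Delta U=|\nabla U|^2 .
\end{equation}
Let $N=P_0-U=w-(P-P_0)$. Then $N\le w$. On the open set $\{N>w_0\}$ we thus have $\theta>1$, and \eqref{U} gives
\[
\tfrac12\Delta N^2=\Big(1-\frac Nw\Big)|\nabla U|^2\ge0 .
\]
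The function $\max\{N,w_0\}^2-w_0^2$ is continuous in the open slab, non-negative, and subharmonic where it is positive. So it is subharmonic. It belongs to $W^{1,1}$ because $N\in W^{1,3/2}\subset L^3$. Its traces vanish, since $N=w_0$ on $\{y=0\}$ and $N<0$ on $\{y=1\}$. By $(*)$, $N\le w_0$, that is, $U\ge U_0$.

It follows that $\partial_yU\ge0$ on $\{y=0\}$. By \eqref{U},
\[
\overline{Q_1}(0)=w_0\,\overline{\partial_yU}(0)-U_0\,\overline P{}'(0)>0 .
\]
As $Q$ is continuous up to $\{y=0\}$, this contradicts \eqref{zero}.
\end{proof}

\section{Entropy balance and regularity}\label{sec:ent}

The heat equation divided by $\theta$ reads $\dv s=e$. We show that for $b=0$ no additional entropy is produced, even though $\theta$ is not known to be bounded if $d=3$.

\begin{thm}\label{thm:ent}
Let $b=0$. Every admissible steady state satisfies $\dv s=e$ in $\Omega$, and $F\in L^{m}_{\mathrm{loc}}(\Omega)$ for some $m=m(\Lambda)>2$. If $d=2$, then $\log\theta$ and $\phi$ are locally H\"older continuous.
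\end{thm}

\begin{proof}
Let $u=\log\theta$. The distribution $\omega=\dv s$ is a Radon measure with $\omega\ge e\,dx\ge cF^2dx$, and $|s|+|\nabla u|\le CF$. For $\zeta\in C_c^\infty(\Omega)$,
\[
\int\zeta^2\,d\omega=-2\io\zeta\,s\cdot\nabla\zeta\le C\Big(\int\zeta^2\,d\omega\Big)^{1/2}\|\nabla\zeta\|_{L^2}.
\]
Consider concentric balls with $B_{4R}\subset\Omega$. Write $\langle f\rangle_m$ and $[f]_m$ for the $L^m$-norms with respect to normalized measure on $B_{2R}$ and on the sphere $\partial B_\rho$, where $R<\rho<2R$. The last estimate gives $\langle F\rangle_2\le C/R$.

For a.e.\ $\rho$, the functions $u$ and $\phi$ restrict to Sobolev functions on $\partial B_\rho$. Radial test functions show that, for a.e.\ $\rho$, the flux of $s$ through $\partial B_\rho$ is $\omega(B_\rho)$, while the fluxes of $j$ and of $\theta s+\phi j$ vanish. Let $\bar u,\bar\phi$ be the means over $\partial B_\rho$, and $\bar\theta=\exp\bar u$. Then
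\begin{equation}\label{sphere}
\omega(B_\rho)=\int_{\partial B_\rho}\Big(\Big(1-\frac\theta{\bar\theta}\Big)s-\frac{\phi-\bar\phi}{\bar\theta}\,j\Big)\cdot\nu .
\end{equation}

The sphere has dimension at most two. So Trudinger's inequality \cite{Tr} shows that $E=\exp|u-\bar u|$ satisfies
\begin{equation}\label{tr}
[E]_m\le C_m\quad\text{for all }m<\infty,\qquad\text{whenever }\rho\,[F]_2\le C .
\end{equation}
We also have the Sobolev inequality $[f-\bar f]_4\le C\rho\,[\nabla f]_{4/3}$. By Chebyshev's inequality, we can choose $\rho$ such that $[F]_m\le C\langle F\rangle_m$ for both $m=3/2$ and $m=2$. Then \eqref{tr} applies, and H\"older's inequality gives
\begin{gather*}
[1-\theta/\bar\theta]_2\le[u-\bar u]_4[E]_4\le C\rho\,[F]_{3/2},\\
\bar\theta^{-1/2}[\phi-\bar\phi]_4\le C\rho\,[E^{1/2}F]_{4/3}\le C\rho\,[F]_{3/2},\qquad \bar\theta^{-1/2}[j]_{4/3}\le C[F]_2 .
\end{gather*}
Inserting these bounds in \eqref{sphere}, we obtain
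\begin{equation}\label{rh}
\frac{c}{|B_R|}\int_{B_R}F^2\le\frac{\omega(B_R)}{|B_R|}\le C\langle F\rangle_{3/2}\langle F\rangle_2\le\epsilon\langle F\rangle_2^2+C_\epsilon\langle F\rangle_{3/2}^2
\end{equation}
for every $\epsilon>0$. By the Gehring--Giaquinta--Modica lemma \cite[Ch.~V, Proposition 1.1]{Gi}, such a reverse H\"older inequality on all small balls, with $\epsilon$ sufficiently small, implies $F\in L^m_{\mathrm{loc}}$ for some $m>2$. If $d=2$, Morrey's embedding applies first to $u$ and then to $\phi$.

By \eqref{rh}, $\omega(B_R)\le C\int_{B_{2R}}F^2$ for all small balls, so $\omega$ is absolutely continuous. It remains to compute its density. Fix a point, say $0$, at which the density exists and which is an $L^2$-Lebesgue point of $\nabla u$, $s$, $\nabla\phi/\sqrt\theta$ and $j/\sqrt\theta$. Call their values at this point $a_0,s_0,b_0,j_0$. Choose radii $\rho\to0$ such that \eqref{sphere} holds and the four fields tend to these values in $[\cdot]_2$. Then $[F]_2$ is bounded, \eqref{tr} applies, and $[u-\bar u]_m=O(\rho)$ for all $m<\infty$. In particular, $(\theta/\bar\theta)^{1/2}\to1$ in every $[\cdot]_m$. So $\bar\theta^{-1/2}\nabla\phi\to b_0$ and $\bar\theta^{-1/2}j\to j_0$ in $[\cdot]_{4/3}$. The Sobolev inequality and the bound $|\theta/\bar\theta-1-(u-\bar u)|\le(u-\bar u)^2E$ now give
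\[
[\theta/\bar\theta-1-a_0\cdot x]_2+[\bar\theta^{-1/2}(\phi-\bar\phi)-b_0\cdot x]_4=o(\rho).
\]
By \eqref{sphere},
\[
\omega(B_\rho)=-\int_{\partial B_\rho}\big((a_0\cdot x)s_0+(b_0\cdot x)j_0\big)\cdot\nu+o(\rho^d)=-|B_\rho|\,(a_0\cdot s_0+b_0\cdot j_0)+o(\rho^d).
\]
In view of \eqref{e}, the density of $\omega$ equals $e$ a.e.
\end{proof}

\section{The time-dependent system and concluding remarks}\label{sec:time}

\subsection{Global existence}

For the evolution problem we assume that $Z$ decays at some rate. If $b=0$ and both $\alpha$ and $\theta\alpha$ are bounded, as in \cite{Co17}, then the condition below holds with $\gamma=1$. We write $\iint$ and $\iint_\partial$ for integrals over $(0,\infty)\times\Omega$ and $(0,\infty)\times\partial\Omega$. Test functions $\psi$ are Lipschitz with compact support in $[0,\infty)\times\overline\Omega$.

\begin{thm}\label{thm:time}
Let $b<1$, $\Gamma_\theta=\emptyset$ and $Z\le C(1+\theta)^{-\gamma}$ for some $\gamma>0$. Let $\theta^0>0$ with $\theta^0,\log\theta^0\in L^1(\Omega)$. Then there are $p>1$ and functions $\theta>0$ and $\phi$ such that for every $T>0$,
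\begin{gather*}
\theta,\log\theta\in L^\infty(0,T;L^1),\qquad\theta\in L^p(0,T;W^{1,p}),\qquad\log\theta\in L^2(0,T;H^1),\\
\tphi\in L^2(0,T;H^1_{\Gamma_\phi}),\qquad j\in L^2(0,T;L^2),\qquad q\in L^p(0,T;L^p),
\end{gather*}
equation \eqref{C} holds for a.e.\ $t$, and for all test functions $\psi$,
\begin{multline}\label{L}
\mathcal L(\psi):=\iint\big(-\varrho\theta\,\partial_t\psi-q\cdot\nabla\psi+\psi\,j\cdot\nabla\phi\big)\\
+\iint_\partial h(\theta-\theta_D)\psi-\io\varrho\,\theta^0\psi(0)=0 .
\end{multline}
The entropy inequality \eqref{S} holds as well. If $\ib h>0$, then $\theta,\log\theta\in L^\infty(0,\infty;L^1)$.
\end{thm}

\begin{proof}
\emph{Approximation and bounds.} Since $Z_\infty=0$, condition \eqref{delta} holds for any $\delta<1$ with $\delta>\max\{b,1-\gamma,1-1/d\}$. Fix such a $\delta$. Start from the truncation of $\theta^0$ to $[1/n,n]$ and apply Lemma \ref{lem:approx} repeatedly, with $\mu=n$ and with $\theta_*$ the temperature of the previous step. Let $\theta_n,\phi_n$ be the piecewise constant interpolants with time step $1/n$.

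The right-hand side of \eqref{est1} is at most $C(1+\cE(\theta))$. By the discrete Gronwall lemma, $\theta_n$ and $\log\theta_n$ are bounded in $L^\infty(0,T;L^1)$, and $\int_0^T\cD_n\le C_T$. If $\ib h>0$, then \eqref{est2} shows that in any step in which $\cE$ increases, its new value is below a fixed constant. So $\cE(\theta_n)$ is then bounded uniformly in time.

By \eqref{pt} and $\delta>1-\gamma$, we have $|\alpha_n\nabla\theta_n|\le CG_n$. Taking $\zeta=\tphi_n$ in \eqref{Cn} therefore bounds $\tphi_n$ in $L^2(0,T;H^1)$ and $j_n$ in $L^2$. Since $\delta>b$, also $s_n$ is bounded in $L^2$.

The functions $v_n$ are bounded in $L^2(0,T;H^1)\cap L^\infty(0,T;L^{2/(b+\delta)})$. By the Gagliardo--Nirenberg inequality, $\theta_n$ is bounded in $L^{b+\delta+2/d}((0,T)\times\Omega)$. As $\delta>1-1/d$, this exponent exceeds $2+b-\delta$. Because $v^{1+2r}=(1+\theta)^{(2+b-\delta)/2}$, \eqref{vG} bounds $\theta_n$ in $L^p(0,T;W^{1,p})$ and $q_n$ in $L^p$ for some $p>1$. Also $K(\theta_n)$ is bounded in $L^1$.

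\emph{Limit.} By \eqref{Hn}, the difference quotients in time of $\varrho\theta_n$ are bounded in $L^1(0,T;H^{-3})$. We use the discrete Aubin--Lions lemma \cite[Theorem 1]{DJ}: if $\mathcal X\subset \mathcal B\subset \mathcal Y$ are Banach spaces and the first embedding is compact, then step functions that are bounded in $L^p(0,T;\mathcal X)$, with difference quotients bounded in $L^1(0,T;\mathcal Y)$, are precompact in $L^p(0,T;\mathcal B)$. Here $\mathcal X=W^{1,p}$, and $\mathcal B=L^p$ is embedded in $\mathcal Y=H^{-3}$ by multiplication with $\varrho$.

So along a diagonal subsequence, $\theta_n\to\theta$ a.e., and $\theta>0$ by the bound on $\log\theta_n$. We may assume that $\theta_n$, $\log\theta_n$ and $\phi_n$ converge weakly in the Sobolev spaces above. Moreover, $\beta_n(\phi_n)\to1$ in measure, both inside and on the boundary. Lemma \ref{lem:weak} identifies the weak limits of $j_n,q_n,s_n,X_n,Y_n$ and $\alpha_n\nabla\theta_n$. In particular, $s$ and $\alpha\nabla\theta$ are in $L^2$, and for a.e.\ $t$, \eqref{C} holds for all $\zeta\in H^1_{\Gamma_\phi}$.

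Test \eqref{Hn} with $\psi/\theta_n$, where $\psi\ge0$, and use $(\theta-\theta_*)/\theta\le\log\theta-\log\theta_*$. Summation by parts and weak lower semicontinuity, applied also to the convex boundary term $h\theta_D\psi/\theta_n$, give for $u=\log\theta$
\begin{equation}\label{S}
\iint\big(-\varrho u\,\partial_t\psi-s\cdot\nabla\psi\big)+\iint_\partial h\Big(1-\frac{\theta_D}\theta\Big)\psi-\io\varrho\log\theta^0\,\psi(0)\ge\iint e\psi .
\end{equation}
Here $e$ and $h/\theta$ are integrable on bounded time intervals.

Next, $\io j_n\cdot\nabla\phi_n=\io j_n\cdot\nabla\phi_D+\ib g_n\tphi_n$ converges weakly in $L^1(0,T)$ to $\io j\cdot\nabla\phi_D+\ib g\tphi=\io j\cdot\nabla\phi$. So \eqref{Hn} gives the total energy balance
\begin{equation}\label{tot}
\mathcal L(\vartheta)=0\quad\text{for all test functions }\vartheta=\vartheta(t).
\end{equation}

\emph{The local energy balance.} Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $L>0$ put $\chi_L=\chi(\theta/L)$ and $H(u)=\int_0^{\exp u}\chi(t/L)\,dt$. Then $H'(u)=\theta\chi_L\ge0$, and $H',H''$ are bounded.

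We want to test \eqref{S} with $H'(u)\psi$ for $\psi\ge0$. To do so, extend $u$ to negative times by a smooth function $\tilde u^0(x)$, extend $s$, $e$ and the boundary term by zero, and extend $\psi$ evenly. The extended inequality has the additional source $\varrho(\log\theta^0-\tilde u^0)$ concentrated at $t=0$. Mollify it in time. For each $t$, the result may be tested with non-negative functions in $H^1\cap L^\infty$, hence with $H'(u_\epsilon)\psi$, where $u_\epsilon$ is the mollification of $u$. The additional source contributes at most $C_L\|\log\theta^0-\tilde u^0\|_{L^1}$. As $\epsilon\to0$, the test functions converge in $L^2(H^1)$ and stay bounded, while the mollifications of $s$ converge in $L^2$ and those of $e$ and of the boundary term converge in $L^1$. We pass to this limit and then let $\tilde u^0\to\log\theta^0$ in $L^1$. Using $\theta e=-s\cdot\nabla\theta-j\cdot\nabla\phi$, we arrive at
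\begin{multline*}
\iint\big(-\varrho H(u)\,\partial_t\psi-\chi_L\,q\cdot\nabla\psi+\chi_L\psi\,j\cdot\nabla\phi\big)+\iint_\partial h(\theta-\theta_D)\chi_L\psi\\
-\io\varrho H(\log\theta^0)\psi(0)\ \ge\ \iint\psi\,q\cdot\nabla\chi_L .
\end{multline*}
Since $\chi'\le0$, we have $q\cdot\nabla\chi_L\ge-C\,\mathbf 1_{\{\theta\ge L\}}|j||\alpha\nabla\theta|$. This lower bound tends to zero in $L^1$ as $L\to\infty$. Hence $\mathcal L(\psi)\ge0$ for all $\psi\ge0$.

For a general test function $\psi$, choose $\vartheta(t)\ge|\psi|$. By \eqref{tot}, $\pm\mathcal L(\psi)=\mathcal L(\vartheta\pm\psi)\ge0$, which proves \eqref{L}.
\end{proof}

\subsection{Further remarks}

\begin{remark}
For $b=0$, the coefficients \eqref{ex1} are bounded and Lipschitz, and the total heat conductivity $\kappa+\theta\alpha^2\sigma$ is bounded too. So boundedness assumptions of the kind made in \cite{Co13} do not by themselves give steady states of \eqref{flux}--\eqref{bc} for large data.
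\end{remark}

\begin{remark}
Theorem \ref{thm:sharp} shows that \eqref{thr} is optimal as a condition on $Z_\infty$. A particular device may still have steady states beyond it. For example, a non-zero constant Seebeck coefficient has unbounded $Z$ if $b<1$, and is covered here only for $b=1$.
\end{remark}

\begin{remark}
We do not prove uniqueness, or boundedness of the temperature in three dimensions, and we do not treat radiation boundary laws. The decay condition in Theorem \ref{thm:time} is used to obtain $j\in L^2$. We do not know whether it can be replaced by a bound on $Z_\infty$.
\end{remark}

\end{document}
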